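\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\KK}{\mathsf K}
\newcommand{\HH}{\mathsf H}
\newcommand{\GG}{\mathsf G}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\zer}{zer}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
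\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Randomized Primal-Dual Algorithms\\ with Unrestricted Block Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the block-coordinate primal-dual method of Pesquet and Repetti for composite monotone inclusions. Its main convergence result is shown not to hold as stated: already with two blocks, every nontrivial admissible sweeping rule leads to almost sure divergence on some problem, however small the step sizes are. We then establish its conclusion for a modified iteration, under weaker hypotheses. Primal and dual blocks may be sampled in any combination, with a law depending on the past, and only the resolvents of the sampled blocks are evaluated. The step-size range is larger than the original one and is sharp in the worst case. When a single block is sampled, it involves only the norms of the rows and columns of the linear operator. An anchored version converges strongly, even if the sampling law is unknown, and its residual decays at the rate $O(1/N)$ on average when the law is known. Applications to convex optimization and to multi-agent problems are given.
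\end{abstract}

\section{Introduction}

Primal-dual splitting methods solve monotone inclusions involving linear operators without inverting any of them. When a problem has many blocks of variables, it is attractive to evaluate at each iteration only a few operators drawn at random. Pesquet and Repetti \cite{PR} proposed to do so for the iteration of Condat and V\~u \cite{Condat,Vu}, by means of the random sweeping technique of \cite{CP}. Their main result \cite[Proposition~4.6]{PR} asserts almost sure weak convergence under three hypotheses. The activations are identically distributed and independent of the past. Every primal block linked to an active dual block is itself active, which we call the \emph{coupling rule}. Finally, the step sizes are limited by the norm of the whole linear operator.

Later methods relax some of these requirements. Those of \cite{AFC20,AFC22,ACW,CERS,FB} allow step sizes governed by block norms, and that of \cite{LFP} has parameters which do not depend on the sampling law. In all of them, updating a block on one side calls for the resolvents of the linked blocks on the other side. The Douglas--Rachford schemes of \cite{CM,CP} avoid this at the price of a linear inversion. Projective methods \cite{CE} avoid it too, but each of their iterations projects the whole primal-dual vector onto a half-space. The strongly convergent scheme of \cite{Mad} also rests on such global projections. The closest works to ours are the doubly stochastic method of Xiao and Liu \cite{XL} and the block-coordinate optimistic method of \cite{NNT}, both set in finite dimension with a fixed law. The former treats convex problems and yields ergodic rates, with step sizes which shrink with the sampling probabilities. In the latter, the step sizes depend on a Lipschitz bound for the whole coupling operator, and the accelerated variant needs a cocoercivity property that a skew operator does not have.

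Our first objective is to settle the status of \cite[Proposition~4.6]{PR}. The technique of \cite{CP} requires the blocks to be mutually orthogonal, and it was observed in \cite{FB,LFP} that they are not orthogonal in the metric of the Condat--V\~u iteration. We show that the statement itself fails, and that reducing the step sizes or the relaxation parameter does not restore it. We know of no earlier counterexample.

Our main objective is to obtain the announced conclusion, and more, with another iteration (Theorem~\ref{t:main}). Each active block performs its own forward-backward step and sends a linear correction to its neighbors. The coupling rule disappears, and the sampling law may vary with the past. The parameters must satisfy
\[
\lambda(1+\kappa^2)<2-\frac{1}{2\vartheta},
\]
where $\lambda$ is the relaxation parameter, $\vartheta$ is a cocoercivity constant, and $\kappa$ is the norm of the preconditioned linear operator. This range contains that of \cite{PR} and cannot be enlarged for our iteration. If one block is sampled at a time, $\kappa$ can be replaced by the norm of a row or of a column. Adding an anchor gives almost sure \emph{strong} convergence and an accelerated rate, and it allows the probabilities to be replaced by activation counts. A second algorithm needs no information at all on the law. For Lipschitz convex problems with a dense $d\times d$ sign matrix, we obtain accuracy $\epsilon$ with $O(d^{3/2}/\epsilon)$ proximal evaluations, where the step sizes of \cite{XL} lead to $d^2/\epsilon$.

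Section~\ref{se:nota} gathers notation and classical tools. The algorithms are analyzed in an abstract form in Section~\ref{se:abs}. Section~\ref{se:mono} contains the counterexamples, the main theorem, and its sharpness. Convex optimization is treated in Section~\ref{se:opt}, and distributed problems in Section~\ref{se:dist}.

\section{Notation}\label{se:nota}

We follow \cite{BC} for monotone operators and convex analysis. All Hilbert spaces are real and separable. The resolvent of $A$ is $J_A=(\Id+A)^{-1}$, the parallel sum is $B\,\square\,D=(B^{-1}+D^{-1})^{-1}$, and $N_\Lambda$ is the normal cone to $\Lambda$. The probability space carries a filtration $(\FF_n)_{n\in\NN}$ to which all iterates are adapted, and $\EE_n=\EE(\cdot\mid\FF_n)$. A sequence $(e_n)_{n\in\NN}$ of random vectors is called \emph{summable} if $\sum_n(\EE_n\|e_n\|^2)^{1/2}<+\infty$ almost surely (a.s.). Errors will be handled through Minkowski's inequality and
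\begin{equation}\label{e:err}
(a+\beta)^2\le(1+\beta)a^2+\beta+\beta^2\qquad(a,\beta\ge0).
\end{equation}

\begin{lemma}[\cite{RS}]\label{l:RS}
Let $(a_n)$, $(b_n)$, $(c_n)$, $(d_n)$ be nonnegative adapted sequences such that $\EE_na_{n+1}+b_n\le(1+c_n)a_n+d_n$ and $\sum_n(c_n+d_n)<+\infty$ a.s. Then $(a_n)$ converges and $\sum_nb_n<+\infty$ a.s.
\end{lemma}

\begin{lemma}\label{l:opial}
Let $F$ be a cocoercive operator with $\zer F\ne\varnothing$. Suppose that $Fz_n\to0$ a.s.\ and that, for every $z\in\zer F$, $(\|z_n-z\|)_{n\in\NN}$ converges a.s. Then $(z_n)_{n\in\NN}$ converges weakly a.s.\ to a $(\zer F)$-valued random variable.
\end{lemma}
\begin{proof}
As in \cite[Proposition~2.3]{CP}, a countable dense subset of $\zer F$ provides a single almost sure event on which $(\|z_n-z\|)_{n\in\NN}$ converges for all $z\in\zer F$. Since $F$ is maximally monotone, every weak sequential cluster point is a zero of $F$, and Opial's lemma applies.
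\end{proof}

\begin{lemma}\label{l:halpern}
Let $T$ be nonexpansive with $\Fix T\neq\varnothing$, let $s\in\left]1/2,1\right]$, set
\begin{equation}\label{e:alpha}
\alpha_n=(1+n/2)^{-s},
\end{equation}
and iterate $\bar z_{n+1}=\alpha_n\bar z_0+(1-\alpha_n)T\bar z_n$. Then $(\bar z_n)_{n\in\NN}$ converges strongly to the projection of $\bar z_0$ onto $\Fix T$, and $\|\bar z_n-T\bar z_n\|\le4\alpha_n\dist(\bar z_0,\Fix T)$.
\end{lemma}
\begin{proof}
The first claim is Wittmann's theorem \cite{Witt}, which applies because $\alpha_n\downarrow0$ and $\sum_n\alpha_n=+\infty$. For the second one we argue as in \cite{SS}. Let $\delta=\dist(\bar z_0,\Fix T)$. By induction, $\bar z_n$ and $T\bar z_n$ remain within $\delta$ of the projection of $\bar z_0$, so that $\|\bar z_0-T\bar z_n\|\le2\delta$ and
\[
\|\bar z_{n+1}-\bar z_n\|\le(1-\alpha_n)\|\bar z_n-\bar z_{n-1}\|+2\delta(\alpha_{n-1}-\alpha_n).
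\]
Since $\alpha_n^{-1}-\alpha_{n-1}^{-1}\le1/2$, we have $(1-\alpha_n)\alpha_{n-1}+\alpha_{n-1}-\alpha_n\le\alpha_n$. As $\bar z_1=\bar z_0$, it follows that $\|\bar z_{n+1}-\bar z_n\|\le2\delta\alpha_n$. Finally, $\bar z_n-T\bar z_n=\bar z_n-\bar z_{n+1}+\alpha_n(\bar z_0-T\bar z_n)$.
\end{proof}

\section{Random block-coordinate forward-backward algorithms with a linear correction}\label{se:abs}

Let $\KK=\KK_1\oplus\cdots\oplus\KK_m$ be a Hilbert direct sum. Preconditioning will later be absorbed in the norms of the spaces $\KK_i$. Let $Q$ be the product of maximally monotone operators $Q_i$ on $\KK_i$, let $S$ be a bounded linear operator on $\KK$ with $S^*=-S$, and let $R=(R_i)_{1\le i\le m}\colon\KK\to\KK$ satisfy
\begin{equation}\label{e:coco}
\scal{z-z'}{Rz-Rz'}\ge\sum_{i=1}^m\vartheta_i\|R_iz-R_iz'\|^2\qquad(z,z'\in\KK).
\end{equation}
Here $\vartheta_i>1/4$, and $\vartheta_i=+\infty$ is allowed if $R_i=0$. We assume that $\ZZ=\zer(Q+R+S)\neq\varnothing$. We set $\kappa=\|S\|$, we denote by $\kappa_i$ the norm of the restriction of $S$ to $\KK_i$, and we define
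\[
\theta_i=1-\frac1{4\vartheta_i},\qquad\|r\|_\theta^2=\sum_{i=1}^m\theta_i\|r_i\|^2,\qquad\varrho(z)=z-J_Q(z-Sz-Rz).
\]
The \emph{residual} $\varrho$ vanishes exactly on $\ZZ$. Note that $\|(\Id\pm S)z\|^2=\|z\|^2+\|Sz\|^2$.

\begin{lemma}\label{l:two}
For $(z,b)\in\KK^2$, set $r=z-J_Q(z-b-Rz)$, and let $\Delta$ denote the difference between the values of a quantity at two such pairs. Then
\begin{equation}\label{e:twob}
\scal{\Delta r}{\Delta z+\Delta b}\ge\|\Delta r\|_\theta^2+\scal{\Delta b}{\Delta z}.
\end{equation}
In particular, $F=(\Id-S)\circ\varrho$ satisfies
\begin{equation}\label{e:two}
\scal{z-z'}{Fz-Fz'}\ge\|\varrho(z)-\varrho(z')\|_\theta^2\qquad(z,z'\in\KK).
\end{equation}
Hence $F$ is cocoercive, $\zer F=\ZZ$, and $\varrho$ is Lipschitz continuous.
\end{lemma}
\begin{proof}
We have $r-b-Rz\in Q(z-r)$. By monotonicity and \eqref{e:coco},
\[
\scal{\Delta r-\Delta b}{\Delta z-\Delta r}\ge\scal{\Delta(Rz)}{\Delta z-\Delta r}\ge-\sum_{i=1}^m\frac{\|\Delta r_i\|^2}{4\vartheta_i},
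\]
which is \eqref{e:twob}. Taking $b=Sz$ gives \eqref{e:two}. The last claims follow since $\Id-S$ is an isomorphism.
\end{proof}

The blocks which are active at iteration $n$ are indicated by a $\{0,1\}^m$-valued random variable $\eps_n=(\eps_{i,n})_{1\le i\le m}$.

\begin{assumption}\label{a:main}
There exist $\eta\in\left]0,2\right[$ and $\FF_n$-measurable random variables $\gamma_n>0$ and $\chi_{i,n}\ge0$ such that, a.s., for all $i$ and $n$:
\begin{enumerate}
\item $\pi_{i,n}=\PP[\eps_{i,n}=1\mid\FF_n]>0$.
\item\label{a:eso} For every $r\in\KK$, $\EE_n\big\|S\big((\eps_{l,n}r_l/\pi_{l,n})_{1\le l\le m}\big)\big\|^2\le\sum_{l=1}^m\chi_{l,n}\|r_l\|^2/\pi_{l,n}$.
\item\label{a:step} The relaxation parameters $\lambda_{i,n}=\gamma_n/\pi_{i,n}$ satisfy $\lambda_{i,n}(1+\chi_{i,n})\le(2-\eta)\theta_i$.
\end{enumerate}
\end{assumption}

Condition \ref{a:eso} is an expected separable overapproximation in the sense of \cite{RT}. It places no restriction on the sampling.

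\begin{lemma}\label{l:eso}
Assumption~\ref{a:main}\ref{a:eso} holds with $\chi_{i,n}=\kappa^2$ for every sampling, with $\chi_{i,n}=\kappa_i^2$ if at most one block is active at a time, and with $\chi_{i,n}=\pi_{i,n}\kappa^2+(1-\pi_{i,n})\kappa_i^2$ if the components of $\eps_n$ are independent given $\FF_n$.
\end{lemma}
\begin{proof}
The first two cases follow from $\EE_n\eps_{i,n}^2=\pi_{i,n}$. In the third one, the left-hand side is at most $\|Sr\|^2+\sum_i(\pi_{i,n}^{-1}-1)\kappa_i^2\|r_i\|^2$.
\end{proof}

Given anchoring weights $\alpha_n\in[0,1]$ and errors $e_n$, we consider the algorithm
\begin{equation}\label{e:alg}
\begin{array}{l}
\text{for }n=0,1,\ldots\\
\left\lfloor\begin{array}{l}
\text{for }i=1,\ldots,m\\
\left\lfloor\;d_{i,n}=\lambda_{i,n}\eps_{i,n}\big(z_{i,n}-J_{Q_i}(z_{i,n}-(Sz_n)_i-R_iz_n)\big)\right.\\[1mm]
z_{n+1}=\alpha_nz_0+(1-\alpha_n)(z_n-d_n+Sd_n+e_n).
\end{array}\right.
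\end{array}
\end{equation}
Write $r_n=\varrho(z_n)$ and $G_nr=(\Id-S)\big((\lambda_{i,n}\eps_{i,n}r_i)_{1\le i\le m}\big)$, so that $d_n-Sd_n=G_nr_n$. Under Assumption~\ref{a:main}, $\gamma_n\le\lambda_{i,n}\le2$ and
\begin{equation}\label{e:mom}
\EE_nG_nr=\gamma_n(\Id-S)r,\qquad
\EE_n\|G_nr\|^2\le\gamma_n\sum_{i=1}^m\lambda_{i,n}(1+\chi_{i,n})\|r_i\|^2\le(2-\eta)\gamma_n\|r\|_\theta^2.
\end{equation}
Since $\eps_n$ takes finitely many values, this remains true for $\FF_n$-measurable $r$.

\begin{proposition}\label{p:weak}
Suppose that Assumption~\ref{a:main} holds, that $\sum_n\gamma_n=+\infty$ a.s., that $\alpha_n\equiv0$, and that $(e_n)_{n\in\NN}$ is summable. Then $(z_n)_{n\in\NN}$ converges weakly a.s.\ to a $\ZZ$-valued random variable.
\end{proposition}
\begin{proof}
Let $z\in\ZZ$ and $\beta_n=(\EE_n\|e_n\|^2)^{1/2}$. By \eqref{e:two} and \eqref{e:mom},
\[
\EE_n\|z_n-G_nr_n-z\|^2\le\|z_n-z\|^2-\eta\gamma_n\|r_n\|_\theta^2.
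\]
Thus \eqref{e:err} gives $\EE_n\|z_{n+1}-z\|^2+\eta\gamma_n\|r_n\|_\theta^2\le(1+\beta_n)\|z_n-z\|^2+\beta_n+\beta_n^2$. By Lemma~\ref{l:RS}, $(\|z_n-z\|)_{n\in\NN}$ converges and $\sum_n\gamma_n\|r_n\|^2<+\infty$ a.s. In view of Lemma~\ref{l:opial}, it remains to show that $r_n\to0$ a.s.

Write $z_{n+1}-z_n=-\gamma_n(\Id-S)r_n+\EE_ne_n+\xi_n$. The martingale differences $\xi_n$ satisfy $\EE_n\|\xi_n\|^2\le4\gamma_n\|r_n\|^2+2\beta_n^2$. These conditional variances have an a.s.\ finite sum, so $\sum_n\xi_n$ converges a.s., and so does $\sum_n\EE_ne_n$. For almost every outcome there are therefore numbers $c_k\to0$ such that
\[
\|z_n-z_k\|\le\|\Id-S\|\sum_{l=k}^{n-1}\gamma_l\|r_l\|+c_k\qquad(n\ge k).
\]
Fix such an outcome and $\delta>0$. Since $\sum_n\gamma_n=+\infty$, we have $\|r_k\|<\delta$ for infinitely many $k$. For large $n$, let $k=k(n)\le n$ be the last such index. Then $k(n)\to+\infty$ and
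\[
\sum_{l=k}^{n-1}\gamma_l\|r_l\|\le\big(2\gamma_k\|r_k\|^2\big)^{1/2}+\delta^{-1}\sum_{l>k}\gamma_l\|r_l\|^2\longrightarrow0.
\]
Hence $z_n-z_{k(n)}\to0$ and, $\varrho$ being Lipschitz continuous, $\limsup\|r_n\|\le\delta$.
\end{proof}

\begin{proposition}\label{p:strong}
Suppose that Assumption~\ref{a:main} holds with a deterministic constant $\gamma_n\equiv\gamma$, and let $(\alpha_n)_{n\in\NN}$ be given by \eqref{e:alpha}.
\begin{enumerate}
\item\label{p:strongi} Suppose that $(\EE_n\|e_n\|^2)^{1/2}\le\beta_n+\delta_n\|r_n\|_\theta$, where $\beta_n,\delta_n\ge0$ are $\FF_n$-measurable, $\sum_n\beta_n<+\infty$, and $\delta_n^2/\alpha_n\to0$ a.s. Then $(z_n)_{n\in\NN}$ converges strongly a.s.\ to the projection of $z_0$ onto $\ZZ$.
\item If $s=1$, $e_n\equiv0$, and $z_0$ is deterministic, then, for every $N\ge1$,
\begin{equation}\label{e:rate}
\frac{\sum_{n=1}^Nn(n+1)\,\EE\|\varrho(z_n)\|_\theta^2}{\sum_{n=1}^Nn(n+1)}\le\Big(\frac{56\dist(z_0,\ZZ)}{\eta\gamma N}\Big)^2.
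\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Jensen's inequality and \eqref{e:mom} yield $\gamma\|(\Id-S)r\|^2\le2\|r\|_\theta^2$. By \eqref{e:two}, $T=\Id-\gamma F$ is thus nonexpansive, with $\Fix T=\ZZ$. Let $(\bar z_n)_{n\in\NN}$ be the sequence of Lemma~\ref{l:halpern} started at $z_0$. Set $\bar r_n=\varrho(\bar z_n)$ and $D_n=z_n-\bar z_n$. Then
\begin{equation}\label{e:rbar}
\|\bar r_n\|_\theta\le\|F\bar z_n\|\le4\alpha_n\dist(z_0,\ZZ)/\gamma,
\end{equation}
and $D_{n+1}=(1-\alpha_n)(X_n+e_n)$, where
\[
X_n=D_n-G_n(r_n-\bar r_n)-(G_n\bar r_n-\EE_nG_n\bar r_n).
\]
Let $a=\|r_n-\bar r_n\|_\theta$ and $b=\|\bar r_n\|_\theta$. The last term of $X_n$ is centered, so that \eqref{e:two}, \eqref{e:mom}, and Minkowski's inequality give
\[
\EE_n\|X_n\|^2\le\|D_n\|^2-2\gamma a^2+(2-\eta)\gamma(a+b)^2.
\]
Maximizing over $a$ shows that $(2-\eta/2)(a+b)^2-2a^2\le8b^2/\eta$. Since $\|r_n\|_\theta\le a+b$, we deduce from \eqref{e:rbar} that
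\begin{equation}\label{e:X}
\EE_n\|X_n\|^2\le\|D_n\|^2-\frac{\eta\gamma}2\|r_n\|_\theta^2+c\,\alpha_n^2,\qquad c=\frac{128\dist(z_0,\ZZ)^2}{\eta\gamma}.
\end{equation}

(i) We use \eqref{e:err}, the inequality $(t+t')^2\le(1+\alpha_n)t^2+2t'^2/\alpha_n$, and $(1-\alpha_n)^2(1+\alpha_n)\le1-\alpha_n$. They give
\begin{align*}
\EE_n\|D_{n+1}\|^2&\le(1+\beta_n)(1-\alpha_n)\Big(\EE_n\|X_n\|^2+\frac{2\delta_n^2}{\alpha_n}\|r_n\|_\theta^2\Big)+\beta_n+\beta_n^2\\
&\le(1+\beta_n)\|D_n\|^2-\alpha_n\|D_n\|^2+\omega_n,
\end{align*}
where
\[
\omega_n=(1+\beta_n)\Big(c\,\alpha_n^2+\max\Big\{\frac{2\delta_n^2}{\alpha_n}-\frac{\eta\gamma}2,0\Big\}\|r_n\|_\theta^2\Big)+\beta_n+\beta_n^2.
\]
Almost surely, the maximum vanishes for large $n$. As $s>1/2$, we get $\sum_n\omega_n<+\infty$. By Lemma~\ref{l:RS}, $(\|D_n\|)_{n\in\NN}$ converges and $\sum_n\alpha_n\|D_n\|^2<+\infty$ a.s. Hence $D_n\to0$ a.s., and Lemma~\ref{l:halpern} concludes.

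(ii) Here $1-\alpha_n=n/(n+2)$, so that $(n+1)(n+2)\EE\|D_{n+1}\|^2\le n(n+1)\EE\|X_n\|^2$. We insert \eqref{e:X} and sum over $1\le n\le N$, using $D_1=0$ and $n(n+1)\alpha_n^2\le4$. This gives $\sum_{n=1}^Nn(n+1)\EE\|r_n\|_\theta^2\le8cN/(\eta\gamma)$. Since $\sum_{n=1}^Nn(n+1)\ge N^3/3$ and $24\cdot128\le56^2$, \eqref{e:rate} follows.
\end{proof}

We say that the sampling is \emph{stationary} if the $\eps_n$ are identically distributed, $\eps_n$ is independent of $\FF_n$, and $\pi_i=\PP[\eps_{i,0}=1]>0$ for every $i$. In this case the probabilities need not be known.

\begin{proposition}\label{p:count}
Let the sampling be stationary, with $\eps_n$ $\FF_{n+1}$-measurable, and let $(e_n)_{n\in\NN}$ be summable. Set $\chi_i=\kappa_i^2$ if at most one block is active at a time, and $\chi_i=\kappa^2$ otherwise. Let $\lambda>0$ satisfy $\lambda(1+\chi_i)<2\theta_i$ for every $i$. Run \eqref{e:alg} with the weights \eqref{e:alpha}, where $s\in\left]1/2,1\right[$, and with
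\begin{equation}\label{e:count}
\lambda_{i,n}=\lambda\,\frac{\min_lM_{l,n}}{M_{i,n}},\qquad M_{i,n}=1+\sum_{n'<n}\eps_{i,n'}.
\end{equation}
Then $(z_n)_{n\in\NN}$ converges strongly a.s.\ to the projection of $z_0$ onto $\ZZ$.
\end{proposition}
\begin{proof}
Assumption~\ref{a:main} holds with $\gamma=\lambda\min_l\pi_l$ and the relaxation parameters $\gamma/\pi_i$. Hoeffding's inequality and the Borel--Cantelli lemma show that $|\lambda_{i,n}-\gamma/\pi_i|=O\big((\log n/n)^{1/2}\big)$ a.s. Using \eqref{e:count} in place of $\gamma/\pi_i$ thus adds an error of norm at most $\delta_n\|r_n\|_\theta$, where $\delta_n$ is $\FF_n$-measurable and $\delta_n^2=O(\log n/n)=o(\alpha_n)$ a.s. Proposition~\ref{p:strong}\ref{p:strongi} applies.
\end{proof}

With one more vector in memory, the counters and the anchor can be dispensed with.

\begin{proposition}\label{p:free}
Let the sampling be stationary, let $(e_n)_{n\in\NN}$ and $(e'_n)_{n\in\NN}$ be summable, and suppose that $1+\kappa^2<2\min_i\theta_i$. Iterate
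\begin{equation}\label{e:free}
\begin{array}{l}
\text{for }n=0,1,\ldots\\
\left\lfloor\begin{array}{l}
\text{for }i=1,\ldots,m\\
\left\lfloor\begin{array}{l}
t_{i,n}=\eps_{i,n}\big(z_{i,n}-J_{Q_i}(z_{i,n}-(Sz_n)_i-R_iz_n-w_{i,n})\big)\\
d_{i,n}=\tfrac12\eps_{i,n}\big(t_{i,n}-w_{i,n}+(Sw_n)_i\big)\\
d'_{i,n}=\tfrac12\eps_{i,n}(t_{i,n}+w_{i,n})
\end{array}\right.\\
z_{n+1}=z_n-d_n+e_n\\
w_{n+1}=w_n-d'_n+Sd_n+e'_n.
\end{array}\right.
\end{array}
\end{equation}
Then $(z_n)_{n\in\NN}$ converges weakly a.s.\ to a $\ZZ$-valued random variable.
\end{proposition}
\begin{proof}
For $Y=(z,b)\in\KK\oplus\KK$, let $r$ be as in Lemma~\ref{l:two}, let $w=b-Sz$, and set $HY=(r-w+Sw,\,r+w)$. If $HY=0$, then $Sw=2w$, hence $w=r=0$. Thus $\zer H=\{(z,Sz)\mid z\in\ZZ\}$. As $S$ is skew, $\scal{\Delta b}{\Delta z}=\scal{\Delta w}{\Delta z}$ and $\|\Delta w\|^2=\scal{\Delta w}{\Delta b}+\scal{S\Delta w}{\Delta z}$. Together with \eqref{e:twob}, this yields
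\[
\scal{\Delta Y}{\Delta(HY)}\ge\|\Delta r\|_\theta^2+\|\Delta w\|^2.
\]
On the other hand,
\begin{align*}
\|\Delta(HY)\|^2&=2\|\Delta r\|^2+2\|\Delta w\|^2+2\scal{\Delta r}{S\Delta w}+\|S\Delta w\|^2\\
&\le(2+\kappa^2)\|\Delta r\|^2+(3+\kappa^2)\|\Delta w\|^2.
\end{align*}
Our hypothesis implies that $2+\kappa^2<4\min_i\theta_i$ and $3+\kappa^2<4$. Hence $H$ is $c$-cocoercive for some $c>1/4$.

Now set $Y_n=(z_n,Sz_n+w_n)$, and regard $(z_i,b_i)$ as the $i$-th block of $Y$. Then \eqref{e:free} reads $Y_{n+1}=Y_n-\frac12\eps_nHY_n+(e_n,Se_n+e'_n)$, where $\eps_n$ acts blockwise. Let $\|Y\|_\pi^2=\sum_i\|Y_i\|^2/\pi_i$. For every $Y\in\zer H$,
\begin{align*}
\EE_n\|Y_n-\tfrac12\eps_nHY_n-Y\|_\pi^2&=\|Y_n-Y\|_\pi^2-\scal{Y_n-Y}{HY_n}+\tfrac14\|HY_n\|^2\\
&\le\|Y_n-Y\|_\pi^2-(c-\tfrac14)\|HY_n\|^2.
\end{align*}
By \eqref{e:err} and Lemma~\ref{l:RS}, $(\|Y_n-Y\|_\pi)_{n\in\NN}$ converges and $HY_n\to0$ a.s. We conclude as in Lemma~\ref{l:opial}, Opial's lemma being applied in the equivalent Hilbert norm $\|\cdot\|_\pi$.
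\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item With all blocks active and no anchor, \eqref{e:alg} is a known method. Its direction goes back to He \cite{He} and Solodov and Tseng \cite{ST}. For $\lambda_{i,n}\equiv1$ it is the forward-backward-forward iteration \cite{BAC,Tseng}, in the form given in \cite{BAD} for a cocoercive term. Linear corrections scaled by inverse probabilities appear in \cite{AFC20,CERS}. The point here is that the whole step is linear in the residual, so that the residual can be sampled without bias, in a metric which does not depend on the law.
\item A stochastic Halpern iteration is compared with a deterministic one in \cite{CF}, and accelerated residual rates are obtained by variance reduction, with full resolvents, in \cite{CAD}. Activation counts are commonly used in gossip methods \cite{Nedic}. The operator $H$ is modeled on the separators of projective splitting \cite{ES}, and the norm $\|\cdot\|_\pi$ is that of \cite{CP}.
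\item The anchor requires no full update: it suffices to store $(z_n-z_0)/\prod_{1\le l<n}(1-\alpha_l)$.
\item Estimate \eqref{e:rate} controls the best iterate or a randomly chosen one. We do not prove it for the last iterate, nor under \eqref{e:count}. Orders in which some $\pi_{i,n}$ vanish, such as cyclic ones, are not covered.
\end{enumerate}
\end{remark}

\section{Primal-dual algorithms for composite monotone inclusions}\label{se:mono}

\subsection{Problem}

We study the following problem \cite[Problem~4.1]{PR}, in which $j$ ranges over $\{1,\ldots,p\}$ and $k$ over $\{1,\ldots,q\}$.

\begin{problem}\label{pb:main}
On Hilbert spaces $\HH_j$, let $A_j$ be maximally monotone and let $C_j$ be cocoercive. On Hilbert spaces $\GG_k$, let $B_k$ and $D_k$ be maximally monotone, with $D_k$ strongly monotone. Let $L_{k,j}\colon\HH_j\to\GG_k$ be bounded and linear. Denote by $A$, $B$, $C$, $D$ the product operators, and let $L=(L_{k,j})_{k,j}$. The primal and dual inclusions are
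\[
0\in Ax+Cx+L^*(B\,\square\,D)(Lx),\qquad0\in-L(A+C)^{-1}(-L^*v)+B^{-1}v+D^{-1}v.
\]
Assuming that the first one has a solution, find a solution to each of them.
\end{problem}

By definition of the parallel sum, the set
\begin{equation}\label{e:KT}
\ZZ=\{(x,v)\mid-L^*v\in Ax+Cx,\ Lx\in B^{-1}v+D^{-1}v\}
\end{equation}
is nonempty, and each of its points is a pair of primal and dual solutions.

Let $W_j$ and $U_k$ be strongly positive self-adjoint bounded operators on $\HH_j$ and $\GG_k$, and let $W$ and $U$ be their direct sums. Suppose that $W_j^{1/2}C_jW_j^{1/2}$ is $\mu_j$-cocoercive and that $U_k^{1/2}D_k^{-1}U_k^{1/2}$ is $\nu_k$-cocoercive, the constant being $+\infty$ for a zero operator. We set $m=p+q$, $(\vartheta_i)_{1\le i\le m}=(\mu_1,\ldots,\mu_p,\nu_1,\ldots,\nu_q)$, $\mu=\min_j\mu_j$, $\nu=\min_k\nu_k$, $\kappa=\|U^{1/2}LW^{1/2}\|$, and
\[
\kappa_j^2=\Big\|\sum_kW_j^{1/2}L_{k,j}^*U_kL_{k,j}W_j^{1/2}\Big\|,\qquad
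\kappa_{p+k}^2=\Big\|\sum_jU_k^{1/2}L_{k,j}W_jL_{k,j}^*U_k^{1/2}\Big\|.
\]
The step-size condition of \cite[Proposition~4.6]{PR} is
\begin{equation}\label{e:PRcond}
(1-\kappa^2)\min\Big\{\frac{\mu}{1+a\kappa},\frac{\nu}{1+\kappa/a}\Big\}>\frac12\quad\text{for some }a>0.
\end{equation}

\subsection{Divergence of the randomly swept Condat--V\~u iteration}

Take $p=q=1$, $L=\Id$, $C=0$, $D^{-1}=0$, $W=\tau\Id$, and $U=\sigma\Id$, so that \eqref{e:PRcond} means $\tau\sigma<1$. In \cite{PR}, at least one block is active at each iteration. The coupling rule then forces the primal block to be always active. Without errors, the algorithm of \cite[Proposition~4.6]{PR} becomes
\begin{equation}\label{e:PR}
\begin{aligned}
y_n&=J_{\tau A}(x_n-\tau v_n),&x_{n+1}&=x_n+\lambda(y_n-x_n),\\
u_n&=J_{\sigma B^{-1}}\big(v_n+\sigma(2y_n-x_n)\big),\qquad&v_{n+1}&=v_n+\lambda\eps_n(u_n-v_n).
\end{aligned}
\end{equation}
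In this subsection, the $\eps_n$ are independent Bernoulli variables with mean $\pi\in\left]0,1\right]$. All the hypotheses of that proposition hold when $\tau\sigma<1$ and $\lambda\in\left]0,1\right]$.

\begin{proposition}\label{p:div}\leavevmode
\begin{enumerate}
\item\label{p:divi} For all $\tau,\sigma>0$, $\lambda\in\left]0,1\right]$, and $\pi\in\left]0,1\right[$, there are linear monotone operators $A$ and $B$ on $\RR^2$ with $\ZZ=\{0\}$, and a nonempty open set of initial points, for which \eqref{e:PR} satisfies $\|v_n\|\to+\infty$ a.s.
\item\label{p:divii} On $\RR$, let $A=0$ and $B=N_{\{0\}}$, which amounts to minimizing the zero function subject to $x=0$. If $\lambda=1$, $\pi<1/5$, and $\tau\sigma$ is small enough, then $\|(x_n,v_n)\|\to+\infty$ a.s.\ from every nonzero initial point.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\FF_n$ be generated by $\eps_0,\ldots,\eps_{n-1}$. By the strong law for martingale differences, if $a_n$ is $\FF_{n+1}$-measurable and uniformly bounded, then the Ces\`aro means of $a_n-\EE_na_n$ tend to $0$ a.s. The constants in the $O$ terms below are deterministic and independent of $n$ and $h$.

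\ref{p:divi} Identify $\RR^2$ with $\CC$. For a small $h>0$, let $A$ and $B^{-1}$ be the multiplications by $\ii/h$ and $\ii\pi h$. They are skew, and \eqref{e:KT} gives $x=\pi x$, whence $\ZZ=\{0\}$. Set $\omega=h/(h+\ii\tau)=O(h)$ and write $x_n=(\ii h+t_n)v_n$. Then $y_n=(\ii h+\omega t_n)v_n$, and \eqref{e:PR} becomes
\[
v_{n+1}=(1+\eps_ng_n)v_n,\qquad t_{n+1}=\frac{(1-\lambda+\lambda\omega)t_n-\ii h\eps_ng_n}{1+\eps_ng_n},
\]
where
\[
g_n=\lambda\sigma\,\frac{\ii(1-\pi)h+(2\omega-1)t_n}{1+\ii\sigma\pi h}.
\]
If $|t_n|\le\sigma h^2$, then
\begin{align}
g_n&=\ii\lambda\sigma(1-\pi)h+\lambda\sigma\big(\sigma\pi(1-\pi)h^2-t_n\big)+O(h^3),\label{e:g}\\
t_{n+1}&=(1-\lambda)t_n+\lambda\sigma(1-\pi)h^2\eps_n+O(h^3).\label{e:t}
\end{align}
In particular, $|t_{n+1}|\le(1-\lambda\pi)\sigma h^2+O(h^3)\le\sigma h^2$ for small $h$. Starting from $v_0\ne0$ and $|t_0|<\sigma h^2$, these expansions thus hold for all $n$. Summing \eqref{e:t} shows that the Ces\`aro means of $t_n$ are a.s.\ equal to $\sigma\pi(1-\pi)h^2+O(h^3)+o(1)$. Since $\log|1+g|=\re(g-g^2/2)+O(|g|^3)$, \eqref{e:g} gives
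\[
\EE_n\log\frac{|v_{n+1}|}{|v_n|}=\pi\lambda\sigma\big(\sigma\pi(1-\pi)h^2-\re t_n\big)+\frac\pi2\lambda^2\sigma^2(1-\pi)^2h^2+O(h^3).
\]
The first term averages to $O(h^3)+o(1)$. Hence, a.s.,
\[
\liminf_{n\to+\infty}\frac{\log|v_n|}n\ge\frac\pi2\lambda^2\sigma^2(1-\pi)^2h^2-O(h^3),
\]
which is positive for small $h$.

\ref{p:divii} We use a weak-disorder expansion of the kind found in \cite{PF}. Set $h=\sqrt{\pi\tau\sigma}$, $\zeta_n=\eps_n/\pi-1$, and $Z_n=x_n/\sqrt\tau+\ii v_n/\sqrt{\pi\sigma}=|Z_n|e^{\ii\phi_n}$. The iteration is $x_{n+1}=x_n-\tau v_n$, $v_{n+1}=v_n+\eps_n\sigma(x_n-2\tau v_n)$, that is,
\[
\frac{Z_{n+1}}{Z_n}=1+\ii hk_n-2\ii h^2(1+\zeta_n)e^{-\ii\phi_n}\sin\phi_n,\qquad k_n=1+\zeta_ne^{-\ii\phi_n}\cos\phi_n.
\]
We have $\EE_nk_n=1$ and $\EE_nk_n^2=1+\frac{1-\pi}\pi e^{-2\ii\phi_n}\cos^2\phi_n$. Taking logarithms, we get
\begin{align*}
\EE_n\log\frac{|Z_{n+1}|}{|Z_n|}&=h^2\Big(\frac12-2\sin^2\phi_n+\frac{1-\pi}{2\pi}\cos^2\phi_n\cos2\phi_n\Big)+O(h^3)\\
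&=h^2\Big(\frac{1-5\pi}{8\pi}+\frac{1+3\pi}{4\pi}\cos2\phi_n+\frac{1-\pi}{8\pi}\cos4\phi_n\Big)+O(h^3).
\end{align*}
The arguments can be chosen so that $\phi_{n+1}=\phi_n+h\re k_n+O(h^2)$. For $l\in\{2,4\}$ it follows that $\EE_ne^{\ii l\phi_{n+1}}-e^{\ii l\phi_n}=\ii lhe^{\ii l\phi_n}+O(h^2)$. Summing this relation shows that the Ces\`aro means of $e^{\ii l\phi_n}$ are a.s.\ $O(h)+o(1)$. Therefore $\liminf n^{-1}\log|Z_n|\ge h^2(1-5\pi)/(8\pi)-O(h^3)>0$ a.s.\ for small $h$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item Part~\ref{p:divi} contradicts \cite[Proposition~4.6]{PR} and, by symmetry, \cite[Proposition~4.8]{PR}. Part~\ref{p:divii} contradicts the variational version \cite[Proposition~5.3]{PR}. The gap lies in the proof of \cite[Proposition~3.1]{PR}, where a theorem of \cite{CP} on Hilbert direct sums is applied after a renorming which mixes the blocks. We make no claim about the second algorithm subclass of \cite{PR}.
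\item The phenomenon is not specific to two blocks. Suppose that the graph of linked blocks is connected and that the coupling rule holds. Unless all blocks are always active, some dual block is active less often than a primal block linked to it. Pinning the other variables to $0$ by normal cones brings us back to \eqref{e:PR} with $\pi<1$.
\end{enumerate}
\end{remark}

\subsection{Convergence without the coupling rule}

We replace the Condat--V\~u step by the following one, where $a_n$, $b_n$, $c_n$, and $d_n$ are errors:
\begin{equation}\label{e:PD}
\begin{array}{l}
\text{for }n=0,1,\ldots\\
\left\lfloor\begin{array}{l}
\text{for }j=1,\ldots,p\\
\left\lfloor\begin{array}{l}
y_{j,n}=\eps_{j,n}\Big(J_{W_jA_j}\big(x_{j,n}-W_j(\sum_kL_{k,j}^*v_{k,n}+C_jx_{j,n}+c_{j,n})\big)+a_{j,n}\Big)\\
\xi_{j,n}=\lambda_{j,n}\eps_{j,n}(y_{j,n}-x_{j,n})
\end{array}\right.\\
\text{for }k=1,\ldots,q\\
\left\lfloor\begin{array}{l}
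u_{k,n}=\eps_{p+k,n}\Big(J_{U_kB_k^{-1}}\big(v_{k,n}+U_k(\sum_jL_{k,j}x_{j,n}-D_k^{-1}v_{k,n}+d_{k,n})\big)+b_{k,n}\Big)\\
\zeta_{k,n}=\lambda_{p+k,n}\eps_{p+k,n}(u_{k,n}-v_{k,n})
\end{array}\right.\\
x_{n+1}=\alpha_nx_0+(1-\alpha_n)(x_n+\xi_n-WL^*\zeta_n)\\
v_{n+1}=\alpha_nv_0+(1-\alpha_n)(v_n+\zeta_n+UL\xi_n).
\end{array}\right.
\end{array}
\end{equation}
An active block evaluates one resolvent and one cocoercive operator, and it uses its own row or column of $L$ twice. An inactive block only receives linear corrections from its active neighbors. Distances, projections, and residuals are understood in the norm
\begin{equation}\label{e:norm}
\|(x,v)\|_{\KK}^2=\scal{x}{W^{-1}x}+\scal{v}{U^{-1}v},
\end{equation}
with $Q(x,v)=WAx\times UB^{-1}v$, $R(x,v)=(WCx,UD^{-1}v)$, and $S(x,v)=(WL^*v,-ULx)$.

\begin{theorem}\label{t:main}
In the setting of Problem~\ref{pb:main}, suppose that $\min\{\mu,\nu\}>1/4$ and that the four error sequences in \eqref{e:PD} are summable.
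\begin{enumerate}
\item\label{t:i} Under Assumption~\ref{a:main}, if $\alpha_n\equiv0$ and $\sum_n\gamma_n=+\infty$ a.s., then $(x_n,v_n)_{n\in\NN}$ converges weakly a.s.\ to a $\ZZ$-valued random variable, hence to a pair of primal and dual solutions.
\item\label{t:ii} Under Assumption~\ref{a:main} with a deterministic constant $\gamma$, and with the weights \eqref{e:alpha}, $(x_n,v_n)_{n\in\NN}$ converges strongly a.s.\ to the projection of $(x_0,v_0)$ onto $\ZZ$. If $s=1$, the errors vanish, and the initial point is deterministic, then \eqref{e:rate} holds.
\item\label{t:iii} The same strong convergence holds for an unknown stationary law, with the sampling and the parameters of Proposition~\ref{p:count}.
\item\label{t:iv} Suppose that
\begin{equation}\label{e:cond}
\kappa^2+\frac1{2\min\{\mu,\nu\}}<1,
\end{equation}
which is implied by \eqref{e:PRcond}. Then every sampling with $\pi_{i,n}>0$ satisfies Assumption~\ref{a:main} with $\gamma_n=\min_i\pi_{i,n}$, and $\lambda=1$ is admissible in \ref{t:iii}. Moreover, for every stationary sampling, the iterates $z_n=(x_n,v_n)$ of Algorithm~\eqref{e:free} with summable errors converge weakly a.s.\ to a $\ZZ$-valued random variable.
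\end{enumerate}
\end{theorem}
\begin{proof}
Since $W$ and $U$ are block diagonal, the $p+q$ blocks are mutually orthogonal for \eqref{e:norm}. In this norm, $W_jA_j$ and $U_kB_k^{-1}$ are maximally monotone. The operator $S$ is skew because $\scal{(x,v)}{S(x,v)}_\KK=\scal{x}{L^*v}-\scal{v}{Lx}=0$. The isometry $(x,v)\mapsto(W^{-1/2}x,U^{-1/2}v)$ shows that \eqref{e:coco} holds, and that the norms of $S$ and of its restrictions are the constants $\kappa$ and $\kappa_i$ defined above. Furthermore, $\zer(Q+R+S)$ is the set \eqref{e:KT}.

Without errors, \eqref{e:PD} is \eqref{e:alg} with $z_n=(x_n,v_n)$, the vector $d_n$ of \eqref{e:alg} being $-(\xi_n,\zeta_n)$. Resolvents are nonexpansive and $\lambda_{i,n}\le2$, so the errors in \eqref{e:PD} produce a term $e_n$ whose norm is at most a constant times $\|a_n\|+\|b_n\|+\|c_n\|+\|d_n\|$. It is therefore summable, and \ref{t:i}--\ref{t:iii} follow from Propositions~\ref{p:weak}--\ref{p:count}.

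The left-hand side of \eqref{e:PRcond} can be positive only if $\kappa<1$, and it is then at most $(1-\kappa^2)\min\{\mu,\nu\}$. Thus \eqref{e:PRcond} implies \eqref{e:cond}, which reads $1+\kappa^2<2\min_i\theta_i$. Now \ref{t:iv} follows from Lemma~\ref{l:eso} and Proposition~\ref{p:free}.
\end{proof}

\begin{remark}\label{r:comp}\leavevmode
\begin{enumerate}
\item By \ref{t:i} and \ref{t:iv}, the conclusion of \cite[Proposition~4.6]{PR} holds for \eqref{e:PD} and for \eqref{e:free}, with the same sampling and error models but without the coupling rule. When $\mu=\nu$, \eqref{e:PRcond} amounts to $(1-\kappa)\mu>1/2$, whereas \eqref{e:cond} amounts to $(1-\kappa^2)\mu>1/2$.
\item If one of the $p+q$ blocks is drawn uniformly at each iteration, then $\lambda_{i,n}\equiv1$ is admissible as soon as $\kappa_i^2+1/(2\vartheta_i)<1$ for every $i$. For example, let $L$ be a $d\times d$ matrix with entries $\pm1$, with scalar blocks, $W=\tau\Id$, $U=\sigma\Id$, and no cocoercive term. Our condition is $\tau\sigma<1/d$. With one block sampled on each side, the condition of \cite{XL} requires $\tau\sigma<1/(4d^2)$.
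\end{enumerate}
\end{remark}

\subsection{Sharpness of the step-size condition}

For constant parameters, Assumption~\ref{a:main}\ref{a:step} reads $\lambda_i(1+\chi_i)<2-1/(2\vartheta_i)$. This bound cannot be relaxed, even to an equality.

\begin{proposition}\label{p:sharp}
Consider \eqref{e:PD} with $\alpha_n\equiv0$, $\lambda_{i,n}\equiv\lambda$, $W=\Id$, $U=\Id$, and no errors.
\begin{enumerate}
\item Let $\kappa>0$ and $\vartheta\in\left]1/4,+\infty\right]$. If $\lambda(1+\kappa^2)\ge2-1/(2\vartheta)$, there is an instance of Problem~\ref{pb:main} with $\|L\|=\kappa$ and $\mu=\nu=\vartheta$ on which the fully activated iteration fails to converge.
\item Let the blocks be scalar, let $A$, $B^{-1}$, $C$, and $D^{-1}$ be zero, and let $L$ be any invertible matrix whose rows and columns all have norm $\kappa_0$. Draw one block uniformly and independently at each iteration, and start from a deterministic nonzero point. Then the iterates converge in mean square to the solution if and only if $\lambda(1+\kappa_0^2)<2$.
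\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take $p=q=1$ and $\HH_1=\GG_1=\CC$. Set $a=1-1/(2\vartheta)$ and $c=\ii\kappa/(\vartheta(a+\ii\kappa))$. Let $L=\kappa\Id$, $A=B^{-1}=\ii\kappa\Id$, and $C=D^{-1}=c\,\Id$. The last operator is $\vartheta$-cocoercive, since $\re c=\vartheta|c|^2$ if $\vartheta<+\infty$ and $c=0$ otherwise. On the complex line spanned by $(1,\ii)$, $S$ is the multiplication by $\ii\kappa$, and $\varrho$ is the multiplication by
\[
\rho=\frac{2\ii\kappa+c}{1+\ii\kappa}=\frac{2\ii\kappa}{a+\ii\kappa}.
\]
On this line, each iteration multiplies the iterate by $\omega=1-\lambda(1-\ii\kappa)\rho\ne1$. Since $2\re\big((1-\ii\kappa)\rho\big)=(1+a)|\rho|^2$, we get $|\omega|^2=1+\lambda|\rho|^2\big(\lambda(1+\kappa^2)-1-a\big)\ge1$. Hence $(\omega^n)_{n\in\NN}$ does not converge.

(ii) Here $\ZZ=\{0\}$ and $\varrho=S$. Both \eqref{e:two} and the first inequality in \eqref{e:mom}, with $\chi_{i,n}=\kappa_0^2$, are equalities. Thus
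\[
\EE\|z_{n+1}\|^2=\EE\|z_n\|^2+\frac\lambda m\big(\lambda(1+\kappa_0^2)-2\big)\EE\|Sz_n\|^2,
\]
and the claim follows from the invertibility of $S$.
\end{proof}

\section{Primal-dual proximal algorithms for convex optimization}\label{se:opt}

Theorem~\ref{t:main} applies to the variational problem \cite[Problem~5.1]{PR}, the resolvents becoming proximity operators. In the absence of smooth terms, we can also bound the number of proximal evaluations.

\begin{problem}\label{pb:opt}
Let $f(x)=\sum_jf_j(x_j)$ and $g(y)=\sum_kg_k(y_k)$, where the $f_j$ and $g_k$ are proper, convex, and lower semicontinuous. Suppose that $0\in\partial f(x)+L^*\partial g(Lx)$ for some $x$. Minimize $\Psi=f+g\circ L$.
\end{problem}

We take $A=\partial f$, $B=\partial g$, $C=0$, $D^{-1}=0$, $W=\tau\Id$, and $U=\sigma\Id$. Then $\sum_i\kappa_i^2=\tau\sigma\Lambda^2$, where
\[
\Lambda^2=\sum_j\Big\|\sum_kL_{k,j}^*L_{k,j}\Big\|+\sum_k\Big\|\sum_jL_{k,j}L_{k,j}^*\Big\|\le m\|L\|^2.
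\]
In the space $\KK$ normed by \eqref{e:norm}, $Q$ is the subdifferential of $\Phi(x,v)=f(x)+g^*(v)$. With conjugates and scalar products taken in $\KK$, define
\[
\Gap_\rho(z)=\sup\big\{\scal bz-\Phi^*(b)-\scal{Sz}u-\Phi(u)\ \big|\ \|(\Id+S)^{-1}(u-b)-z_0\|\le\rho\big\}.
\]
This quantity is nonnegative when $\rho\ge\dist(z_0,\ZZ)$. As $\rho\to+\infty$, it increases to the duality gap $\Phi(z)+\Phi^*(-Sz)$.

\begin{proposition}\label{p:gap}
Run \eqref{e:PD} from a deterministic point $z_0=(x_0,v_0)$, without errors or anchor. At each iteration, independently of the past, activate a single block $i$ with probability proportional to $1+\kappa_i^2$, and use $\lambda_{i,n}=(1+\kappa_i^2)^{-1}$. Set $\widehat z_N=(\widehat x_N,\widehat v_N)=N^{-1}\sum_{n<N}z_n$.
\begin{enumerate}
\item\label{p:gapi} For every $\rho>0$, $\EE\Gap_\rho(\widehat z_N)\le(m+\tau\sigma\Lambda^2)\rho^2/N$.
\item If $f$ is $\ell_f$-Lipschitz, $g$ is $\ell_g$-Lipschitz, $v_0=0$, and $x^\star$ minimizes $\Psi$, then
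\begin{equation}\label{e:obj}
\EE\Psi(\widehat x_N)-\Psi(x^\star)\le\frac{2(m+\tau\sigma\Lambda^2)}N\Big(\frac{\|x_0-x^\star\|^2}\tau+\tau\ell_f^2+\frac{\ell_g^2}\sigma\Big).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Assumption~\ref{a:main} holds with $\theta_i=\eta=1$ and $\gamma=(m+\tau\sigma\Lambda^2)^{-1}$.

(i) Let $(u,b)\in\KK^2$ and $t=(\Id+S)^{-1}(u-b)$. The point $y=z_n-r_n$ satisfies $a=r_n-Sz_n\in\partial\Phi(y)$. Hence
\[
\scal by-\Phi^*(b)+\scal au-\Phi(u)\le\Phi(y)+\Phi^*(a)=\scal ya=\scal{z_n}{Fz_n}-\|r_n\|^2.
\]
Since $\scal{u-b}{r_n}=\scal t{Fz_n}$, this can be written as
\begin{equation}\label{e:onestep}
\scal b{z_n}-\Phi^*(b)-\scal{Sz_n}u-\Phi(u)\le\scal{z_n-t}{Fz_n}-\|r_n\|^2.
\end{equation}
Set $s_n=G_nr_n=z_n-z_{n+1}$ and $\delta_n=\gamma Fz_n-s_n$. By \eqref{e:mom}, $\EE_n\delta_n=0$ and $\EE_n\|\delta_n\|^2\le\EE_n\|s_n\|^2\le\gamma\|r_n\|^2$. With sums over $n<N$, telescoping and Young's inequality give
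\begin{align*}
2\sum\scal{z_n-t}{s_n}&\le\|z_0-t\|^2+\sum\|s_n\|^2,\\
2\sum\scal{z_n-t}{\delta_n}&\le\|z_0-t\|^2+\Big\|\sum\delta_n\Big\|^2+2\sum\scal{z_n-z_0}{\delta_n}.
\end{align*}
The left-hand side of \eqref{e:onestep} is affine in $z_n$. Summing it and taking the supremum, we obtain $2\gamma N\Gap_\rho(\widehat z_N)\le2\rho^2+X$, where
\[
X=\sum\|s_n\|^2+\Big\|\sum\delta_n\Big\|^2+2\sum\scal{z_n-z_0}{\delta_n}-2\gamma\sum\|r_n\|^2.
\]
The $\delta_n$ are martingale differences, so that $\EE X\le0$.

(ii) Rescaling $x$ by $\tau^{-1/2}$ and $v$ by $\sigma^{-1/2}$ turns $(\ell_f,\ell_g)$ into $(\sqrt\tau\,\ell_f,\ell_g/\sqrt\sigma)$ and $L$ into $\sqrt{\tau\sigma}L$. We may thus assume that $\tau=\sigma=1$. Pick $b'\in\partial f(\widehat x_N)$ and $v'\in\partial g(L\widehat x_N)$, and set $u=(x^\star,v')$ and $b=(b',Lx^\star)$. At $z=\widehat z_N$, the expression in the definition of $\Gap_\rho$ then equals $\Psi(\widehat x_N)-\Psi(x^\star)$. Moreover,
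\[
(\Id+S)^{-1}(u-b)=(x^\star,0)+(\Id+S)^{-1}(-b',v')
\]
and $\|(\Id+S)^{-1}\|\le1$. It remains to apply \ref{p:gapi} with $\rho^2=2(\|x_0-x^\star\|^2+\ell_f^2+\ell_g^2)$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item With $\tau\sigma\Lambda^2=m$ and the best value of $\tau$, the bound \eqref{e:obj} becomes
\[
\frac{8\|x_0-x^\star\|}N\sqrt{m^2\ell_f^2+m\Lambda^2\ell_g^2},
\]
where $N$ is the total number of block proximal evaluations.
\item For the sign matrices of Remark~\ref{r:comp}, with $\ell_f$, $\ell_g$, and $\|x_0-x^\star\|$ of order one, accuracy $\epsilon$ thus costs $O(d^{3/2}/\epsilon)$ proximal evaluations. The deterministic bound is $O(d\|L\|/\epsilon)$, where $\sqrt d\le\|L\|\le d$. The estimates of \cite{XL} are expressed in the squared norm $d(\|x\|^2/\tau+\|v\|^2/\sigma)$, which is at least of order $d^2$ under their step-size condition. The methods of \cite{AFC20,CERS} evaluate $d+1$ proximity operators per iteration on this example. Our gain over the latter concerns proximal evaluations, not products by rows or columns of $L$.
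\item To minimize the mean of $q$ convex $1$-Lipschitz functions, take $p=1$, $f=0$, and $L_{k,1}=\Id$. Then $\ell_g^2=1/q$ and $\Lambda^2=2q$, and the bound is $8\sqrt{2(q+1)}\,\|x_0-x^\star\|/N$. The resulting order $\sqrt q/\epsilon$ is that of the lower bound proved in \cite{WS}, on a ball, for randomized proximal methods.
\end{enumerate}
\end{remark}

\section{Distributed algorithms with uncoordinated activations}\label{se:dist}

We finally consider the multi-agent problem \cite[Problem~6.1]{PR}. Its treatment in \cite[Proposition~6.5]{PR} relies on one of the statements contradicted above, and requires all the hyperedges containing an active agent to be active.

\begin{problem}\label{pb:dist}
For $j\in\{1,\ldots,p\}$, let $A_j$ and $C_j$ act on a common Hilbert space $\HH$, and let $B_j$ and $D_j$ act on $\GG_j$, with the properties listed in Problem~\ref{pb:main}. Let $M_j\colon\HH\to\GG_j$ be bounded and linear. Assuming that there is one, find $x\in\HH$ such that
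\[
0\in\sum_{j=1}^p\big(A_jx+C_jx+M_j^*(B_j\,\square\,D_j)(M_jx)\big).
\]
\end{problem}

The agents are the vertices of a connected hypergraph with hyperedges $\mathbb V_1,\ldots,\mathbb V_r$. Following \cite{PR}, we give agent $j$ a copy $x_j$ of $x$, and we form the instance of Problem~\ref{pb:main} in which $q=p+r$,
\[
Lx=\big((M_jx_j)_{1\le j\le p},\,((x_j)_{j\in\mathbb V_\ell})_{1\le\ell\le r}\big),
\]
$D_{p+\ell}^{-1}=0$, and $B_{p+\ell}$ is the normal cone to the diagonal of $\HH^{\mathbb V_\ell}$. We choose $U_{p+\ell}=\omega_\ell\Id$ with $\omega_\ell>0$. The resolvent attached to a hyperedge then subtracts from a family of vectors its mean.

\begin{proposition}\label{p:dist}
Let the $2p+r$ blocks be activated by any stationary sampling, let the errors be summable, and suppose that, for every $j\in\{1,\ldots,p\}$,
\begin{equation}\label{e:dist}
\|U_j^{1/2}M_jW_j^{1/2}\|^2+\|W_j\|\sum_{\ell\colon j\in\mathbb V_\ell}\omega_\ell<1-\frac1{2\min\{\mu,\nu\}}.
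\end{equation}
Under Algorithm~\eqref{e:free}, all the sequences $(x_{j,n})_{n\in\NN}$ converge weakly a.s.\ to the same random solution to Problem~\ref{pb:dist}. Under Algorithm~\eqref{e:PD}, with $\lambda_{i,n}=\min_l\pi_l/\pi_i$ and the weights \eqref{e:alpha}, they converge strongly a.s.\ to a common solution.
\end{proposition}
\begin{proof}
By connectedness, the hyperedge constraints hold if and only if $x_1=\cdots=x_p$. At such a point, their normal cones add up to $\{(u_j)_{1\le j\le p}\mid\sum_ju_j=0\}$. The primal solutions of the above instance are therefore the vectors $(x,\ldots,x)$ such that $x$ solves Problem~\ref{pb:dist}. Furthermore,
\[
\|U^{1/2}LW^{1/2}x\|^2=\sum_{j=1}^p\Big(\|U_j^{1/2}M_jW_j^{1/2}x_j\|^2+\|W_j^{1/2}x_j\|^2\sum_{\ell\colon j\in\mathbb V_\ell}\omega_\ell\Big),
\]
so that \eqref{e:dist} implies \eqref{e:cond}. We conclude by Theorem~\ref{t:main}\ref{t:ii} and \ref{t:iv}.
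\end{proof}

\begin{remark}
Condition \eqref{e:dist} is implied by the step-size condition of \cite[Proposition~6.5]{PR}. In Algorithm~\eqref{e:free}, an agent or a hyperedge may wake up alone, at an unknown rate. It exchanges vectors only with the blocks incident to it, and it needs neither a counter nor a common clock.
\end{remark}

\end{document}
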